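\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Y{\mathcal{Y}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\d{\partial}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Local versus Microlocal Analyticity for Sums of Squares]
{Analytic Hypoellipticity without Microlocal Analytic Hypoellipticity
for a Class of Sums of Squares of Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanges showed that a sum of squares can be analytic hypoelliptic in the
sense of germs without being so in the strict sense. We show that the
strict property is in turn weaker than the microlocal one. The operator
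$$P=\Delta_t+(|t|^2\d_y-t_1^2\d_x)^2+(|t|^2y\,\d_x)^2+(|t|^4\d_x)^2$$
is analytic hypoelliptic in every open subset of $\R^4$, yet there is a
function $u$ for which $WF_a(Pu)$ is a single ray and $WF_a(u)$ is a
whole sector. For a class containing this operator we determine exactly
how far analytic singularities can spread. Any compact connected
semialgebraic set of slopes occurs. In step two, the local Gevrey index
can be $1$ while the microlocal index is arbitrarily close to its
largest possible value $2$. As regards Treves' conjecture, we find two
sums of squares, conjugate by a Fourier integral operator, of which
exactly one is analytic hypoelliptic.
\end{abstract}
\maketitle

\section{Introduction and Generalizations}

Hanges \cite{Ha} proved that the operator
\begin{equation}\label{H}
P_H=\d_t^2+t^2\Delta_x+(x_1\d_{x_2}-x_2\d_{x_1})^2
\end{equation}
is analytic hypoelliptic in the sense of germs at the origin of $\R^3$,
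but not in the \emph{strict} sense. The latter requires $u$ to be
analytic in every open set where $P_Hu$ is. Bove, Derridj and Tartakoff
\cite{BDT} explained this by the compactness of the leaves along which
singularities travel. These leaves are circles, and a localizing
function may be taken constant on them.

There is a third notion. An operator $P$ is \emph{microlocally} analytic
hypoelliptic if $WF_a(u)=WF_a(Pu)$ for all $u$. This implies strict
analytic hypoellipticity, and we shall omit the word `strict' from now
on. The attempt to describe analytic hypoellipticity by symplectic
geometry relies on the converse, because canonical transformations act
on wave front sets and not on singular supports. Treves' conjecture,
which asks that all Poisson strata be symplectic, was stated both
locally and microlocally \cite{T2,T3}, and the two statements together
would make the two notions equivalent. The classical positive results
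\cite{T1,Ta,Me1,Sj2} hold microlocally. Albano, Bove and Mughetti
\cite{ABM} (see also \cite{BM}) disproved the sufficiency of Treves'
condition in both forms, but did not separate the two notions. In the
$C^\infty$ category, hypoelliptic operators which are not
microhypoelliptic were found by Parenti and Rodino \cite{PR} and by
Morimoto and Morioka \cite{MM}. Such examples are impossible for sums of
squares satisfying H\"ormander's condition \cite{H1}, since these are
subelliptic.

We show that in the analytic category the two notions differ for
H\"ormander sums of squares. We know of no earlier example. The model is
\begin{equation}\label{P1}
P_1=\Delta_t+(|t|^2\d_y-t_1^2\d_x)^2+(|t|^2y\,\d_x)^2+(|t|^4\d_x)^2 ,
\end{equation}
with $(t,x,y)\in\R^\ell\times\R\times\R$ and $\ell\ge2$. The dual
variables are $(\tau,\xi,\eta)$, and the characteristic variety is the
symplectic manifold $\Sigma=\{t=\tau=0\}$.

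The idea is the following. For small $t$, the symbols of the last three
fields have total size at least $c|t|^2|(\xi,\eta)|$, unless $y$ is near
$0$ and $\eta/\xi$ is near $t_1^2/|t|^2$. As $t$ turns around the
origin, this ratio sweeps out $[0,1]$, and singularities can follow it.
Thus they travel along a segment which lies \emph{in a fiber} of the
cotangent bundle. This also happens for M\'etivier's operator
$\d_t^2+(t^2+x^2)\d_x^2$, where the leaf is a whole ray and analyticity
is lost \cite{Me2}. Our segment is compact, like the circles of
\eqref{H}, so it can be enclosed by a localizing weight. Unlike those
circles it projects to one point, so every open set is adapted to it.

More generally, let $B\subset\R^\ell$, $\ell\ge2$, be a ball centered at
$0$, and let $x\in\R$, $y\in\R^n$. Let $A(t)$ be a real $m\times n$
matrix and $b(t)\in\R^m$, both analytic near $\bar B$. Put
$\mu^2=\sum_{j,k}A_{jk}^2$. Our assumptions are:
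\begin{itemize}
\item[1 - ] $A(0)=0$. Moreover $|A(t)\theta|\ge c\mu(t)|\theta|$ and
$|b(t)|\le C\mu(t)$ for $t\in\bar B$, $\theta\in\R^n$.
\item[2 - ] For $t\in\bar B\setminus0$, $A(t)\ne0$ and $b(t)$ is not in
the range of $A(t)$.
\end{itemize}
With $V(t,\theta)=|A(t)\theta-b(t)|^2$ we form the operators
\begin{align}
P&=\Delta_t+\sum_{j=1}^m\Big(\sum_kA_{jk}(t)\d_{y_k}-b_j(t)\d_x\Big)^2
+\mu(t)^2|y|^2\d_x^2,\label{P}\\
Q&=\Delta_t+\mu(t)^2\Delta_y+V(t,y)\,\d_x^2.\label{Q}
\end{align}
Both are sums of squares of analytic vector fields, with characteristic
variety $\Sigma$. Since they are elliptic for $t\ne0$ and analytic in
$t$, brackets with the $\d_{t_j}$ give H\"ormander's condition. Define
\begin{equation}\label{K}
K=\Big\{\theta\in\R^n:\
\liminf_{t\to0}\frac{|A(t)\theta-b(t)|}{\mu(t)}=0\Big\}.
\end{equation}
We identify $\Sigma$ with $T^*\R^{1+n}\setminus0$ and consider its
subsets
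$$\K_P=\{\xi\ne0,\ y=0,\ \eta/\xi\in K\},\qquad
\K_Q=\{\xi\ne0,\ \eta=0,\ y\in K\}.$$
A \emph{leaf} of $P$ is the part of $\K_P$ obtained by fixing $x$, the
sign of $\xi$, and the connected component of $K$ containing $\eta/\xi$.
Leaves of $Q$ are defined in the same way, with $y$ in place of
$\eta/\xi$. For $P_1$ we have $A=(|t|^2,0)^T$, $b=(t_1^2,|t|^4)^T$ and
$K=[0,1]$.

We write $WF_s$ for the wave front set of the Gevrey class $G^s$, so
that $WF_1=WF_a$. The results are as follows.

\begin{theorem}\label{th1}
The operator $P_1$ is analytic hypoelliptic, and $G^s$ hypoelliptic for
all $s\ge1$, in every open subset of $\R^{\ell+2}$. There is a smooth
function $u$ near the origin such that
\begin{align*}
WF_a(P_1u)&=\{(0;0,\xi,0):\ \xi>0\},\\
WF_a(u)&=\{(0;0,\xi,\eta):\ \xi>0,\ 0\le\eta\le\xi\}.
\end{align*}
Hence in every dimension $\ge4$ there is an analytic hypoelliptic sum of
squares which is not microlocally analytic hypoelliptic.
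\end{theorem}

\begin{theorem}\label{th2}
Under Assumptions 1 and 2, let $L$ be either $P$ or $Q$.
\begin{itemize}
\item[(a)] Let $s\ge1$ and let $u$ be a distribution in an open set
$O\subset B\times\R^{1+n}$. Then $WF_s(u)=WF_s(Lu)$ outside $\K_L$. A
leaf which lies over $O$ and is disjoint from $WF_s(Lu)$ is disjoint
from $WF_s(u)$.
\item[(b)] Given a leaf and a ray in it, there is
$u\in C^\infty(B\times\R^{1+n})$ such that $WF_a(Lu)$ is the ray and
$WF_a(u)$ is the leaf.
\item[(c)] $P$ is always analytic hypoelliptic. It is microlocally
analytic hypoelliptic if and only if $K$ is finite. $Q$ is analytic
hypoelliptic if and only if $K$ is finite.
\item[(d)] Every compact semialgebraic subset of $\R^n$ is the set $K$
for some $\ell$ and some polynomial $A$ and $b$.
\end{itemize}
\end{theorem}

When the fields and their first brackets span, a sum of squares is
always microlocally $G^2$ hypoelliptic \cite{ABC}. No smaller index is
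valid for all the analytic hypoelliptic ones. To see this, take
$t,y\in\R^2$ and an integer $k\ge1$, and let
\begin{multline}\label{P2}
P_2=\Delta_t+(t_1\d_{y_1}+t_2\d_{y_2}-t_1\d_x)^2
+(t_1\d_{y_2}-t_2\d_{y_1}-t_2\d_x)^2\\
+(2|t|^2|y|^2+|t|^{4k})\,\d_x^2 .
\end{multline}

\begin{theorem}\label{th3}
The operator $P_2$ in $\R^5$ has step two and is $G^s$ hypoelliptic for
every $s\ge1$. It is microlocally $G^s$ hypoelliptic if and only if
$s\ge 4k/(2k+1)$.
\end{theorem}

The regularity proof uses Sj\"ostrand's method of deforming the weight
of the FBI transform \cite{Sj2,GS,AB}, in a real phase space form close
to that of \cite{Ma}. Singularities carried by curves which only
approach $\Sigma$ appear in Christ's discussion \cite[Example 7]{C2}.
That such effects can escape the Poisson stratification was discovered
in \cite{ABM}. Our singular solutions are obtained from the maximum
principle, applied after a Fourier transformation.

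\section{Proof in the case of the model operator \eqref{P1}}

We shall use four standard facts about $WF_s$, $s\ge1$, in $\R^\nu$.
\begin{itemize}
\item[(F1)] If $L$ has analytic coefficients, then
$WF_s(Lu)\subset WF_s(u)\subset WF_s(Lu)\cup\mathrm{Char}\,L$
\cite[Theorem 8.6.1]{H2}.
\item[(F2)] If closed cones $\Gamma_1,\Gamma_2$ cover $\R^\nu$, then
every $u\in\mathcal E'$ is a sum $u_1+u_2$ with
$WF_s(u_j)\subset WF_s(u)\cap(\R^\nu\times\Gamma_j)$
\cite[Corollary 8.4.13]{H2}.
\item[(F3)] Let $\Gamma$ be a closed cone with
$(\{z_0\}\times\Gamma)\cap WF_s(u)=\emptyset$. Then there are Ehrenpreis
cutoffs $\chi_N$, bounded in $C_0^\infty$ and equal to $1$ in a fixed
neighborhood of $z_0$, such that
$|\widehat{\chi_Nu}(\zeta)|\le C(CN^s/|\zeta|)^N$ in $\Gamma$
\cite[Lemma 8.4.4]{H2}.
\item[(F4)] For $u$ in $\mathcal E'$ or $L^2$, we have
$(z_0,\zeta_0)\notin WF_s(u)$ if and only if
$$\mathcal Tu(z,\zeta)=\int e^{i(z-z')\cdot\zeta/h-|z-z'|^2/2h}u(z')\,dz'$$
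is $O(\exp(-ch^{-1/s}))$ as $h\to0$, for some $c>0$, uniformly near
$(z_0,\zeta_0)$ \cite{Sj1,C1}.
\end{itemize}

\subsection{Localizing weights}
We give the basic estimate in a form which covers all our operators. In
$B\times\R^d$, with variables $(t,w)$ and dual variables
$(\tau,\omega)$, let
$$L=\Delta_t+\sum_jY_j^2,\qquad Y_j=(c_j(t)+M_j(t)w)\cdot\d_w,\qquad
\operatorname{tr}M_j=0 .$$
Here $c_j$ and $M_j$ are real and analytic near $\bar B$, and
$|c_j|+|M_j|\le C\mu$ for a bounded continuous function $\mu(t)$. In this
subsection $\ell=1$ is allowed. We assume that $L$ is elliptic for
$t\ne0$, and that for some $\sigma\in[1/2,1]$
\begin{equation}\label{sub}
\|\mu|D_w|^\sigma v\|^2\le C\Big(\|\nabla_tv\|^2+\sum_j\|Y_jv\|^2\Big),
\qquad v\in C_0^\infty(B\times\R^d).
\end{equation}
For $\rho=(w,\omega)$, let $Y(t,\rho)$ be the vector with components
$(c_j+M_jw)\cdot\omega$. It is a polynomial in $\rho$. We call a
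nonnegative $\psi\in C_0^\infty(T^*\R^d\setminus0)$ \emph{admissible}
if, with $H_\psi=(\d_\omega\psi,-\d_w\psi)$,
\begin{equation}\label{adm}
|Y(t,\rho+i\epsilon H_\psi(\rho))-Y(t,\rho)|\le C|\epsilon|\,|Y(t,\rho)|
\end{equation}
for all $t\in B$, all real $\rho$ and $-1\le\epsilon\le1$. The left side
is always $O(|\epsilon|\mu)$. So \eqref{adm} is automatic at those
$\rho$ where $|Y(t,\rho)|\ge c\mu(t)$ for all $t$. We regard $\supp\psi$
as a subset of $\Sigma$.

\begin{proposition}\label{main}
Let $0\le\psi\in C_0^\infty(T^*\R^d\setminus0)$ and $s\ge1$. Suppose
that $\psi$ is admissible, or else that $s\ge1/\sigma$. Let $u$ be a
distribution defined near the base projection of $\supp\psi$. If
$WF_s(Lu)\cap\supp\psi=\emptyset$, then
$WF_s(u)\cap\{\psi>0\}=\emptyset$.
\end{proposition}

\begin{proof}
Put $Z=\supp\psi$, let $\pi Z\subset\R^d$ be its projection, and fix
$\alpha_0$ with $\psi(\alpha_0)>0$. The exponent $M$ in $h^{-M}$ may
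change from line to line.

\emph{Step 1: reduction.} We may assume $u\in\mathcal E'$. For small
$\delta>0$, $WF_s(Lu)$ contains no point with $(w,\omega)\in Z$,
$|t|\le\delta$ and $|\tau|\le\delta|\omega|$. Split $u=u_1+u_2$ by (F2),
with $\Gamma_1=\{|\tau|\le\delta|\omega|\}$ and
$\Gamma_2=\{|\tau|\ge\delta|\omega|\}$. Let $v$ be $u_1$ times a
function in $C_0^\infty(B\times\R^d)$ which equals $1$ near
$\{|t|\le\delta\}\times\pi Z$. It suffices to show
$\alpha_0\notin WF_s(v)$.

Consider the points $(t,w;\tau,\omega)$ with $|t|\le\delta$ such that
\begin{equation}\label{pts}
(w,\omega)\in Z,\qquad\text{or}\qquad w\in\pi Z,\ \omega=0,\ \tau\neq0 .
\end{equation}
If $(t,\tau)\ne0$, such a point is not in $WF_s(v)$. This follows from
(F1) inside $\Gamma_1$, and from the construction outside $\Gamma_1$. If
$t=\tau=0$, it is not in $WF_s(Lv)$, since $Lu_1=Lu-Lu_2$. So none of
these points is in $WF_s(Lv)$.

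\emph{Step 2: the partial transform.} For $\alpha=(q,p)\in\R^{2d}$ let
\begin{align*}
Tv(t,\alpha)&=\int e^{i(q-w)\cdot p/h-|q-w|^2/2h}v(t,w)\,dw\\
&=c\,h^{d/2}\iint e^{i(t\cdot\tau+q\cdot\omega)-|h\omega-p|^2/2h}
\,\hat v(\tau,\omega)\,d\tau\,d\omega .
\end{align*}
Since $\hat v$ decreases rapidly in $|\tau|\ge2\delta|\omega|$, the
function $Tv$ is smooth, and each derivative is locally $O(h^{-M})$. We
claim that, for $\alpha\in Z$,
\begin{equation}\label{small}
\begin{aligned}
|TLv|&\le Ce^{-ch^{-1/s}}&&\text{if }|t|\le\delta,\\
|Tv|+|\nabla_tTv|&\le Ce^{-ch^{-1/s}}&&\text{if }\delta/2\le|t|\le\delta .
\end{aligned}
\end{equation}
We prove the second bound near a point $(t_0,q_0,p_0)$; the first is
proved in the same way. By \eqref{pts}, we may apply (F3) at $(t_0,q_0)$
with $\Gamma=\R^\ell\times\Gamma'$, where $\Gamma'$ is a small closed
conic neighborhood of $p_0$. Take $N=[c_0h^{-1/s}]$ with $c_0$ small. In
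the second formula for $T(\chi_Nv)$, the region $|h\omega-p|\le c$
contributes $O(e^{-N})$ by (F3), and the rest contributes $O(e^{-c/h})$.
By the first formula, $T((1-\chi_N)v)=O(e^{-c/h})$ near the point. The
same bounds hold after a derivative in $t$. This proves \eqref{small}.

Put $W=q-hD_p$ and $\Omega=hD_q$. Differentiating the kernel gives
\begin{equation}\label{inter}
T\,w=WT,\qquad T\,hD_w=\Omega T,\qquad (hD_q-p-ihD_p)T=0 .
\end{equation}
Hence $T(-h^2L)=(-h^2\Delta_t+\sum\Y_j^2)T$, where the operators
$\Y_j=(c_j+M_jW)\cdot\Omega$ are symmetric in $L^2(d\alpha)$.

\emph{Step 3: the weight.} Let $\epsilon=\epsilon_0h^{1-1/s}$, with
$\epsilon_0>0$ small. The map
$\rho\mapsto\alpha=\rho+\epsilon\nabla\psi(\rho)$ is a diffeomorphism
which preserves $Z$ and is the identity elsewhere. From now on
$\rho=(\rho_w,\rho_\omega)$ denotes the inverse function of $\alpha$. Set
$$g(\alpha)=\epsilon\psi(\rho)+\tfrac12\epsilon^2|\nabla\psi(\rho)|^2,
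\qquad\text{so that}\qquad
\nabla g(\alpha)=\epsilon\nabla\psi(\rho)=\alpha-\rho .$$
Then $\supp g\subset Z$, the function $g$ and its derivatives are
$O(\epsilon)$, and $g\ge c\epsilon$ near $\alpha_0$.

Take $\chi_0\in C_0^\infty(\{|t|<\delta\})$ equal to $1$ for
$|t|\le\delta/2$, and $\chi_1\in C_0^\infty(\{p\ne0\})$ equal to $1$
near $Z$. Put
$$U=\chi_0(t)\chi_1(\alpha)e^{g/h}Tv,\qquad
E=\|h\nabla_tU\|^2+\|\Y U\|^2 ,$$
with norms in $L^2(dt\,d\alpha)$ and $\Y=(\Y_j)_j$. The operators
$$\Y_j^\pm=e^{\pm g/h}\Y_je^{\mp g/h}
=(c_j+M_j(W\mp i\d_pg))\cdot(\Omega\pm i\d_qg)$$
are adjoint to each other. If $\epsilon_0$ is small, then
$(-h^2\Delta_t+\sum(\Y_j^+)^2)U=O(h^{-M})$. On $Z$ this follows from
\eqref{small}, and off $Z$ we have $g=0$. Therefore
\begin{equation}\label{energy}
\|h\nabla_tU\|^2+\operatorname{Re}\langle\Y^+U,\Y^-U\rangle
\le Ch^{-M}\|U\| .
\end{equation}

\emph{Step 4: replacing operators by symbols.} Let
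$R=\Omega-\rho_\omega$ and $S=W-\rho_w$. Their components are symmetric,
and any two of them have a commutator which is a function of size
$O(h)$. So for $f\in C_0^\infty(\R^{2d})$,
$$\|R_kf\|^2+\|S_kf\|^2\le\|(R_k+iS_k)f\|^2+Ch\|f\|^2 .$$
By \eqref{inter}, $(R_k+iS_k)e^{g/h}Tv=0$. Thus $(R_k+iS_k)U$ is
supported off $Z$, and it is $O(h^{-M})$ together with its first
derivatives. For fixed $t$ we apply the inequality to $f=U$ and then to
$f=R_lU$. Multiplying by $\mu^2$ and integrating in $t$ gives
\begin{equation}\label{RS}
\|\mu R_kU\|+\|\mu S_kU\|+\|\mu R_kR_lU\|+\|\mu S_kR_lU\|\le C\N,
\end{equation}
where $\N=h^{1/2}\|\mu U\|+h^{-M}$.

Now $\Y_j=(c_j+M_j(\rho_w+S))\cdot(\rho_\omega+R)$. The operator
$\Y_j^\pm$ is the same expression with $\rho$ replaced by
$\rho^\pm=\rho\mp i\epsilon H_\psi(\rho)$. In particular
\begin{multline*}
\Y_j^\pm-\Y_j=Y_j(t,\rho^\pm)-Y_j(t,\rho)\\
+M_j(\rho^\pm_w-\rho_w)\cdot R+(M_jS)\cdot(\rho^\pm_\omega-\rho_\omega).
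\end{multline*}
From these formulas and \eqref{RS} we obtain
\begin{align}
\|Y(t,\rho)U\|&\le\|\Y U\|+C\N,\label{a}\\
\|(\Y^\pm-\Y)U\|&\le\|(Y(t,\rho^\pm)-Y(t,\rho))U\|+C\epsilon\N .\label{b}
\end{align}

\emph{Step 5: use of \eqref{sub}.} After a Fourier transformation in
$p$, $W$ is multiplication by $q-r$, where $r$ is the dual variable. For
each $r$ we may therefore apply \eqref{sub} in the variables $(t,q-r)$.
Integrating in $r$ gives $h^{1-\sigma}\|\mu|\Omega|^\sigma U\|\le CE^{1/2}$.

On $\supp\chi_1$ we have $c\le|\rho_\omega|\le C$. So \eqref{RS} implies
$$\|\mu U\|\le C\|\mu|\Omega|U\|+C\N,\qquad
\|\mu|\Omega|^2U\|\le C\|\mu U\|+C\N .$$
We use $|\Omega|\le\gamma|\Omega|^2+C_\gamma|\Omega|^\sigma$ with
$\gamma$ small. For small $h$ it follows that
$\|\mu U\|\le C\|\mu|\Omega|^\sigma U\|+Ch^{-M}$. Since $\sigma\ge1/2$,
\begin{equation}\label{c}
h^{1-\sigma}\|\mu U\|+\N\le CE^{1/2}+Ch^{-M}.
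\end{equation}

\emph{Step 6: conclusion.} If $\psi$ is admissible, the first term on
the right of \eqref{b} is at most $C\epsilon\|Y(t,\rho)U\|$. If
$s\ge1/\sigma$, it is at most
$C\epsilon\|\mu U\|\le C\epsilon_0h^{1-\sigma}\|\mu U\|$. In both cases
\eqref{a} and \eqref{c} give
$$\|(\Y^\pm-\Y)U\|\le C\epsilon_0E^{1/2}+Ch^{-M},$$
where the first constant $C$ does not depend on $\epsilon_0$. For small
$\epsilon_0$, \eqref{energy} now yields $E\le Ch^{-M}(1+\|U\|)$.
Poincar\'e's inequality gives $h\|U\|\le CE^{1/2}$, and so
$\|U\|=O(h^{-M})$.

Thus the $L^2$ norm of $Tv$, over $|t|\le\delta/2$ and $\alpha$ near
$\alpha_0$, is $O(\exp(-ch^{-1/s}))$. Integrating against the Gaussian
in $t$, we get the same $L^2$ bound for $\mathcal Tv$ near the point
$\alpha_0\in\Sigma$. The modulus of $\mathcal Tv$ is $e^{-|\zeta|^2/2h}$
times that of a holomorphic function of $z-i\zeta$. Mean values over
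balls of radius $h$ therefore make the bound pointwise, and (F4)
applies.
\end{proof}

\subsection{Analyticity}\label{ana}
We apply this to $P_1$, with $w=(x,y)$, $\mu=|t|^2$ and $B$ the unit
ball. The formulas are written for $y\in\R^n$, for use in the next
section. Put $\theta(t)=t_1^2/|t|^2$, and let $\tilde v$ be the Fourier
transform of $v$ in $x$. Then
\begin{equation}\label{osc}
\sum_j\|Y_jv\|^2\ge c\int\mu^2\Big(|(D_y-\xi\theta(t))\tilde v|^2
+\xi^2|y|^2|\tilde v|^2\Big)\,dy\,d\xi\,dt .
\end{equation}
By Heisenberg's inequality, the right side dominates
$\int\mu^2|\xi||\tilde v|^2$. We also have
$|\eta|\le1+|\eta-\xi\theta(t)|^2+C|\xi|$ and $\|v\|\le C\|\nabla_tv\|$.
So \eqref{sub} holds with $\sigma=1/2$.

Since $\theta(t)\in[0,1]$, for $\rho$ in any compact subset of
$\Sigma\setminus\K_P$ we have
\begin{equation}\label{off}
|Y(t,\rho)|\ge c\mu(t),\qquad t\in B .
\end{equation}
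Hence every $\psi$ supported off $\K_P$ is admissible. With (F1), this
shows that $WF_s(u)=WF_s(P_1u)$ outside $\K_P$.

Next take a leaf, given by $x_0$, a sign $\pm$ and a component $K_0$ of
$K$. In $\xi\ne0$ we use the coordinates $\xi$, $y$, $\theta=\eta/\xi$
and $X=x+y\cdot\theta$. Let
$$\psi=\varphi_1(\xi)\varphi_2(X)\varphi_3(y)\varphi_4(\theta),$$
where the $\varphi_j\ge0$ are cutoffs equal to $1$ near $\pm1$, $x_0$,
$0$ and $K_0$ respectively. We take them supported close to these sets,
with $K\cap\supp\varphi_4=K_0$.

By \eqref{off}, we need to check \eqref{adm} only near
$\K_P\cap\supp\psi$. There $\psi=\varphi_1(\xi)\varphi_2(X)$. With
$\beta=\varphi_1\varphi_2'/\xi$ we find $\d_x\psi=\beta\xi$,
$\d_y\psi=\beta\eta$ and $\d_\eta\psi=\beta y$. So passing from $\rho$
to $\rho+i\epsilon H_\psi$ has the effect
$$(\xi,\eta)\mapsto(1-i\epsilon\beta)(\xi,\eta),\qquad
y\mapsto(1+i\epsilon\beta)y .$$
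The symbols do not depend on $x$. Each is therefore multiplied either by
$1-i\epsilon\beta$ or by $1+\epsilon^2\beta^2$, and $\psi$ is admissible.

If the leaf is disjoint from the closed set $WF_s(P_1u)$, we can choose
the supports so that $\supp\psi$ is disjoint from it too. By Proposition
\ref{main}, the leaf is then disjoint from $WF_s(u)$. This proves
Theorem \ref{th2}(a) for $P_1$. Each leaf lies over a single point, so
$P_1$ is $G^s$ hypoelliptic for every $s\ge1$.

\subsection{A solution with positive Fourier transform}\label{sol}
We take the Fourier transform in $(x,y)$ and put $\eta=\xi\theta$. Then
$-P_1$ becomes
$$L_\xi=-\Delta_t-\mu(t)^2\Delta_\theta+\xi^2V(t,\theta),$$
an operator which satisfies the maximum principle. Fix $\theta_0\in K$.
For $\xi\ge1$ we solve
$$L_\xi U_\xi=F_\xi=e^{-\xi(|t|^2+|\theta-\theta_0|^2)/2}
\quad\text{in }B\times\R^n$$
by minimizing $\langle L_\xi U,U\rangle-2\langle F_\xi,U\rangle$. The
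minimum is taken over the closure of the real functions in
$C_0^\infty(B\times\R^n)$ in the form norm, which dominates the $L^2$
norm by Poincar\'e's inequality. The minimizer $U_\xi$ is unique, and it
is bounded and continuous in $\xi$ with values in $L^2$. It is smooth
for $t\neq0$. Replacing $U$ by $|U|$ does not increase the functional,
so $U_\xi\ge0$.

Let $a(\xi)=e^{-(\log\xi)^2}$ for $\xi\ge1$, and $a(\xi)=0$ otherwise.
Define $u\in L^2(B\times\R^{1+n})$ by its partial Fourier transform
\begin{equation}\label{u}
\hat u(t,\xi,\eta)=a(\xi)\,\xi^{-n/2}\,U_\xi(t,\eta/\xi)\ge0 .
\end{equation}
A Gaussian integration gives $P_1u=-c\,\Phi(\zeta)$, where $c>0$ and
$$\Phi(\zeta)=\int_1^\infty e^{i\xi\zeta}a(\xi)\,d\xi,\qquad
\zeta=x+\theta_0\cdot y+\tfrac i2(|t|^2+|y|^2).$$
The function $\Phi$ is bounded and holomorphic in the upper half plane,
and smooth up to the real axis. Rotating the path of integration about
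$\xi=1$ continues it across $\R\setminus0$. So $P_1u$ is smooth, and it
is analytic away from the origin. By hypoellipticity $u$ is smooth.

Moreover, for every $\gamma>0$, $P_1u$ extends holomorphically to
$$\operatorname{Im}(x+\theta_0\cdot y)>\gamma|\operatorname{Im}(t,x,y)|,
\qquad|\operatorname{Im}(t,x,y)|<\gamma .$$
By \cite[Theorem 8.4.8]{H2}, $WF_a(P_1u)$ is contained in the ray
through $(0;0,1,\theta_0)$. By Subsection \ref{ana}, $WF_a(u)$ is
contained in the leaf of this ray.

For the opposite inclusion, let $\theta_*$ lie in the same component of
$K$ as $\theta_0$. Extend $u$ by zero for $t\notin B$. With
$h=1/\lambda$, the value of $\mathcal Tu$ at $(0;0,1,\theta_*)$ is
\begin{equation}\label{test}
c\lambda^{-\frac{n+1}2}\int
e^{-\lambda|t|^2/2-((\xi-\lambda)^2+|\eta-\lambda\theta_*|^2)/2\lambda}
\,\hat u(t,\xi,\eta)\,dt\,d\xi\,d\eta .
\end{equation}
The integrand is nonnegative. So it is enough to bound $U_\xi$ from
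below somewhere near $(0,\theta_*)$.

\subsection{The lower bound}\label{low}
For $z=(t,\theta)$ with $t\ne0$, let
$$\E(z,r)=\{(t',\theta'):\ |t'-t|^2+\mu(t)^{-2}|\theta'-\theta|^2<r^2\},$$
and let $m(z,r)$ be the infimum of $U_\xi$ on this set. We call $(z,r)$
\emph{good} if the closure of $\E(z,3r)$ lies in
$(B\setminus0)\times\R^n$, and on it
$$\tfrac23\le\mu(t')/\mu(t)\le\tfrac32,\qquad \xi^2r^2V\le1 .$$
Lengths of curves will be measured in the metric $dt^2+\mu^{-2}d\theta^2$.

\begin{lemma}\label{chain}
There is $\kappa\in(0,1)$, depending only on $\ell+n$, such that for
good $(z,r)$
$$m(z,2r)\ge\kappa\,m(z,r),\qquad
m(z,r)\ge\kappa r^2\inf_{\E(z,3r)}F_\xi .$$
If $z_0$ and $z_1$ are joined by a curve of length $\Lambda$, and
$(z,r)$ is good for all $z$ on the curve, then
$m(z_1,r)\ge\kappa^{1+4\Lambda/r}\,m(z_0,r)$.
\end{lemma}

\begin{proof}
Rescale $\E(z,3r)$ to the ball $|\zeta|<3$. Then $r^2L_\xi$ becomes
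$-\sum a_j\d_j^2+a_0$, with $1/4\le a_j\le4$ and $0\le a_0\le1$. For
large $C$, the function $e^{-C|\zeta|^2}-e^{-9C}$ is a subsolution in
$1\le|\zeta|\le3$. The operator applied to $9-|\zeta|^2$ is at most
$8(\ell+n)+9$. Comparing $U_\xi$ with multiples of these two functions
gives the first two inequalities.

If $z$ and $z'$ are at distance at most $r/4$ along the curve, then
$\E(z',r)\subset\E(z,2r)$. Hence $m(z',r)\ge\kappa\,m(z,r)$, and the last
assertion follows by iteration.
\end{proof}

For $P_1$ we have $V=(|t|^2\theta-t_1^2)^2+|t|^8$. Fix a small
$\delta>0$. Let $t$ move on an arc of the circle of radius $\delta$ in
the $(t_1,t_2)$ plane, so that $\theta(t)$ goes from $\theta_0$ to
$\theta_*$. The curve $(t,\theta(t))$ has length at most $C\delta^{-2}$,
and $V=\delta^8$ on it. So the radius $r=1/(2\delta^4\xi)$ is good along
it for large $\xi$. Near its initial point, $F_\xi\ge e^{-\delta^2\xi}$.
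At its final point $z_*=(t_*,\theta_*)$, Lemma \ref{chain} gives
\begin{equation}\label{lower}
m(z_*,c_\delta/\xi)\ge e^{-C\delta\xi}\quad\text{for }\xi\ge\xi_\delta,
\qquad\text{where }0<|t_*|\le\delta .
\end{equation}
The constant $C$ does not depend on $\delta$.

In \eqref{test} we keep only the region where
$\lambda\le\xi\le\lambda+1$ and $(t,\eta/\xi)\in\E(z_*,c_\delta/\xi)$.
This gives the lower bound $e^{-C'\delta\lambda}$ for large $\lambda$,
with $C'$ independent of $\delta$. As $\delta$ is arbitrary, (F4) shows
that $(0;0,1,\theta_*)\in WF_a(u)$. So $WF_a(u)$ is the whole leaf.
Since $P_1$ is analytic hypoelliptic, $WF_a(P_1u)$ is not empty, and it
therefore equals the ray. Taking $\theta_0=0$ completes the proof of
Theorem \ref{th1}.

\section{Proof in the general case \eqref{P}, \eqref{Q}}

For $P$, only \eqref{osc}, \eqref{off} and \eqref{lower} depended on the
special form of the model. We prove these in general, and treat $Q$ at
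the same time.

The set $K$ is bounded by Assumption 1. It is the slice $t=0$, $r=0$ of
the closure of the semianalytic set
$\{(t,\theta,r):t\ne0,\ V=r^2\mu^2\}$. So it is compact and
semianalytic. In particular it has finitely many components, and any two
points of a component are joined by a rectifiable arc in $K$ \cite{BiM}.

\subsection{Part (a)}
For $t\ne0$, let $\theta(t)$ minimize $V(t,\cdot)$. By Assumption 1,
$\theta(t)$ is bounded, and
$$V(t,\theta)\ge|A(t)(\theta-\theta(t))|^2\ge c\mu^2|\theta-\theta(t)|^2 .$$
This gives \eqref{osc} for $P$. For $Q$ it gives the same inequality
with the integrand
$\mu^2(|D_y\tilde v|^2+\xi^2|y-\theta(t)|^2|\tilde v|^2)$. As before,
both operators satisfy \eqref{sub} with $\sigma=1/2$.

Suppose that $|Y(t_j,\rho_j)|/\mu(t_j)\to0$, where $t_j\ne0$ and
$\rho_j\to\rho\in\Sigma$. Assumption 2 forces $t_j\to0$. Since $Y/\mu$
is locally Lipschitz in $\rho$, uniformly in $t$, we may replace
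$\rho_j$ by $\rho=(x,y;\xi,\eta)$. For $P$, Assumption 1 gives
$\xi\ne0$, and then $y=0$ and $\eta/\xi\in K$. For $Q$ we get $\eta=0$,
and then $y\in K$. Thus $\rho\in\K_L$, which proves \eqref{off} for both
operators.

For $P$, the rest of Subsection \ref{ana} applies unchanged. For $Q$ we
take $\psi=\varphi_1(\xi)\varphi_2(x)\varphi_3(\eta)\varphi_4(y)$, with
the same cutoffs. Near $\K_Q\cap\supp\psi$, the field $H_\psi$ moves
only $x$ and $\xi$. So each symbol is either unchanged or multiplied by
$1-i\epsilon\beta$. Hence $\psi$ is admissible, and (a) follows.

\subsection{Parts (b) and (c)}
By translation in $x$ and complex conjugation, we may assume that $x=0$
and $\xi>0$ on the leaf. Let $\theta_0$ and $\theta_*$ lie in one
component of $K$. We prove \eqref{lower}.

Choose points $\theta_0,\theta_1,\dots,\theta_J=\theta_*$ of $K$ with
$|\theta_{j+1}-\theta_j|\le\delta$ and $J\le C/\delta$. By \eqref{K},
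there are points $t^j$ with $0<|t^j|\le\delta^2$ and
$V(t^j,\theta_j)^{1/2}\le\delta\mu(t^j)$. We join $(t^j,\theta_j)$ to
$(t^{j+1},\theta_{j+1})$ by two arcs.

On the first arc, $t=t^j$ and $\theta$ runs along the segment from
$\theta_j$ to $\theta_{j+1}$. Its length is at most $\delta/\mu(t^j)$,
and $V^{1/2}\le2\delta\mu(t^j)$ on it. So $r=1/(3\delta\mu(t^j)\xi)$ is
good for large $\xi$.

On the second arc, $\theta=\theta_{j+1}$ and $t$ goes from $t^j$ to
$t^{j+1}$ within $0<|t|\le\delta^2$. Since $\ell\ge2$, this can be done
with length at most $C\delta^2$. Here $V$ is bounded, so $r=c/\xi$ is
good for large $\xi$, with $c$ independent of $\delta$.

On each arc $\Lambda/r\le C\delta^2\xi$. At a junction, the ratio of the
two radii does not depend on $\xi$. By the first inequality of Lemma
\ref{chain}, changing the radius costs only a factor independent of
$\xi$. The total loss is therefore $\kappa^{C\delta\xi+C_\delta}$. Since
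$F_\xi\ge e^{-\delta\xi}$ near $(t^0,\theta_0)$, we obtain
\eqref{lower}. With the function \eqref{u}, this proves (b) for $P$.

For $Q$ we use the same functions $U_\xi$, and put
$$u(t,x,y)=\int e^{ix\xi}a(\xi)U_\xi(t,y)\,d\xi .$$
Then $Qu=-\Phi(x+\frac i2(|t|^2+|y-\theta_0|^2))$. As in Subsection
\ref{sol}, $WF_a(Qu)$ is contained in the ray through
$(0,0,\theta_0;0,1,0)$. The value of $\mathcal Tu$ at
$(0,0,\theta_*;0,1,0)$ is
$$c\lambda^{-1/2}\int
e^{-\lambda(|t|^2+|y-\theta_*|^2)/2-(\xi-\lambda)^2/2\lambda}
\,a(\xi)U_\xi(t,y)\,dt\,dy\,d\xi .$$
By \eqref{lower}, this is at least $e^{-C'\delta\lambda}$ for large
$\lambda$. Together with (a), this proves (b) for $Q$.

Each leaf of $P$ lies over one point. If $K$ is finite, all leaves of
$P$ and $Q$ are single rays. If $K$ is infinite, it has a component with
more than one point. So (c) follows from (a) and (b).

\subsection{Part (d)}
A compact semialgebraic set is a finite union of compact sets of the
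form $\{g_1\ge0,\dots,g_r\ge0\}$ \cite[Theorem 2.7.2]{BCR}. Replacing
$g_j\ge0$ by $g_j=z_j^2$, we see that it is the projection, on the first
$n$ coordinates, of a compact algebraic set
$\{f=0\}\subset\R^{\ell-1}$. After adding one more coordinate, we may
assume that this algebraic set lies in a sphere $|z|=R$.

Write $t=(t_0,t')\in\R\times\R^{\ell-1}$, and choose $e\ge1$ with
$2e\ge\deg f$. Let $A$ be $|t|^{2e}I_n$ followed by three rows of zeros.
Let $b_j=(1+R^2)|t|^{2e-2}t_0t'_j$ for $j\le n$, and let the last three
components of $b$ be
$$t_0^{2e}f(t'/t_0),\qquad |t|^{2e-2}(|t'|^2-R^2t_0^2),\qquad |t|^{2e+2}.$$
Assumptions 1 and 2 hold. The last component is negligible in \eqref{K},
and all the other entries are homogeneous of degree $2e$. So
$\theta\in K$ exactly when the first $n+2$ components of
$A(t)\theta-b(t)$ vanish for some unit vector $t$. This means that
$t_0\ne0$, $f(t'/t_0)=0$ and $\theta_j=t'_j/t_0$ for $j\le n$. Thus $K$
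is the given set, and Theorem \ref{th2} is proved.

\subsection{The operator \eqref{P2}}
Identify $\R^2$ with $\mathbb C$. Then $P_2$ has the form \eqref{P}, with
$$\mu^2=2|t|^2,\qquad V=|\bar t\theta-t|^2+|t|^{4k},$$
and $K$ is the unit circle. By Theorem \ref{th2}(a), $P_2$ is $G^s$
hypoelliptic for all $s\ge1$.

Let $Y_1,Y_2$ be the symbols of the two fields displayed in \eqref{P2}.
We have
$$\d_{t_1}Y_1=\eta_1-\xi,\qquad\d_{t_2}Y_2=-\eta_1-\xi,\qquad
\d_{t_2}Y_1=\eta_2 .$$
So the step is two. Moreover, by Heisenberg's inequality in $t$, the
right side of \eqref{sub} dominates $\||D_w|^{1/2}v\|^2$. It also
dominates $\||t|^{2k}|D_w|v\|^2$, because
$|t|^{2k}|\omega|\le C(|Y_1|+|Y_2|+|t|^{2k}|\xi|)$ in $B$. With
$\sigma=(2k+1)/4k$, Young's inequality gives
$$|t|^2|\omega|^{2\sigma}
=(|t|^{4k}|\omega|^2)^{1/2k}\,|\omega|^{1-1/2k}
\le|t|^{4k}|\omega|^2+|\omega| .$$
So \eqref{sub} holds with this $\sigma$. By Proposition \ref{main},
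$P_2$ is microlocally $G^s$ hypoelliptic for $s\ge1/\sigma$.

For the converse, take the solution \eqref{u} with $\theta_0=1$, and let
$\theta_*=-1$. We use the curve $\theta=t/\bar t$, where $t$ moves in
three stages:
\begin{itemize}
\item along the real axis, from $\xi^{-1/2}$ to $\xi^{-1/4k}$;
\item along a quarter circle, to $i\xi^{-1/4k}$;
\item along the imaginary axis, to $i\xi^{-1/2}$.
\end{itemize}
Its length is at most $C\xi^{1/4k}$. Let $r=c\xi^{-1/2}$. For $z$ on the
curve we have $V\le C/\xi$ on $\E(z,3r)$, with $C$ independent of small
$c$. So $(z,r)$ is good if $c$ is small and $\xi$ is large. Near the
initial point $F_\xi$ is bounded below. At the final point $z_*$, Lemma
\ref{chain} therefore gives $m(z_*,r)\ge\exp(-C\xi^\sigma)$.

It follows that \eqref{test} is at least $\exp(-C'\lambda^\sigma)$. By
(F4), the point $(0;0,1,\theta_*)$ is in $WF_s(u)$ for every
$s<1/\sigma$. It is not even in $WF_a(P_2u)$. This proves Theorem
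\ref{th3}.

\section{Remarks concerning the conjecture of Treves}

The Poisson stratifications of $P_1$ and $P_2$ consist of the single
symplectic stratum $\Sigma$, of depth three and two respectively. So
these operators agree with the local form of the conjecture and
contradict its microlocal form.

After \cite{ABM}, one could hope to repair the conjecture by finding a
finer stratification of symplectic nature. Theorem \ref{th2} shows that
this cannot succeed for the local problem. Consider the unitary operator
defined by
$$\widetilde{\mathcal Fu}(t,\xi,y')=\Big|\frac\xi{2\pi}\Big|^{n/2}
\int e^{-i\xi y\cdot y'}\tilde u(t,\xi,y)\,dy .$$
It turns $D_y$ into $\xi y'$ and $\xi y$ into $-D_{y'}$. Hence
$\mathcal FP=Q\mathcal F$. In $\xi\ne0$ it is a Fourier integral
operator, associated with the homogeneous analytic canonical
transformation
$$(t,x,y;\tau,\xi,\eta)\mapsto
(t,\ x+y\cdot\eta/\xi,\ \eta/\xi;\ \tau,\ \xi,\ -\xi y).$$
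At $\xi=0$, both operators are microlocally analytic hypoelliptic by
Theorem \ref{th2}(a).

\begin{corollary}
The operators $P_1$ and
$$Q_1=\Delta_t+|t|^4\d_y^2+\big((|t|^2y-t_1^2)^2+|t|^8\big)\d_x^2$$
are conjugate by a unitary Fourier integral operator in $\xi\ne0$, and
both are microlocally analytic hypoelliptic elsewhere. The first is
analytic hypoelliptic and the second is not.
\end{corollary}

A criterion for analytic hypoellipticity must therefore involve the
projection onto the base, and not only the symplectic structure.

The partner $Q_2$ of $P_2$ has leaves which project to circles in the
base. So $P_2$ exhibits Hanges' phenomenon with the circles turned into
the fibers. The affirmative result of \cite{Ha,BDT} for \eqref{H} is
itself a case of Proposition \ref{main}, with $\mu=1$, $\sigma=1/2$ and
$\psi=\varphi_1(|x|^2)\varphi_2(|\xi|^2)$.

The characteristic fibers of $P_1$ are planes. Fibers of smaller
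dimension cannot produce the phenomenon.

\begin{proposition}
Let $L$ be a differential operator with analytic coefficients which is
analytic hypoelliptic in the sense of germs at $z_0$. Suppose that the
ray through $\zeta_0$ is isolated among the characteristic rays over
$z_0$. Then $(z_0,\zeta_0)\notin WF_a(Lu)$ implies
$(z_0,\zeta_0)\notin WF_a(u)$.
\end{proposition}

\begin{proof}
We may assume $u\in\mathcal E'$. Apply (F2), with $\Gamma_1$ a small
closed conic neighborhood of $\zeta_0$ and $\zeta_0\notin\Gamma_2$. By
(F1), the part of $WF_a(u_1)$ over $z_0$ is contained in the ray through
$\zeta_0$. This ray does not meet the analytic wave front set of
$Lu_1=Lu-Lu_2$. So $Lu_1$ is analytic near $z_0$, and hence so is $u_1$.
\end{proof}

Thus the local and microlocal properties coincide when the vector fields
span at least a hyperplane at every point. This includes all H\"ormander
sums of squares in the plane. By Theorem \ref{th1}, the two properties
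differ from dimension four on. We do not know whether they coincide in
dimension three, or for linearly independent fields of corank greater
than one.

\end{document}
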